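\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{proof}
      {\medskip\noindent{\bf Proof :}\hspace{1em}}
      {\hfill$\Box$\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\tr}[1]{\langle #1\rangle}

\title{Rank Thresholds for Nash Equilibria in \\ 2-Player Symmetric Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mehta, Vazirani and Yazdanbod proved that it is NP-complete to decide whether a symmetric bimatrix game $(A,A^T)$ has a non-symmetric Nash equilibrium (NE), and \#P-complete to count such equilibria. We show that both statements hold already for games of rank 1, i.e., when $A+A^T$ has rank 1. Rank 0 is the zero-sum case, so this is optimal.

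The same authors gave a polynomial time algorithm for a symmetric NE in rank 1, and left ranks 2 to 5 open. We show that the problem is PPAD-complete from rank 2 on. The dividing line turns out to be the number of {\em positive} eigenvalues of $A+A^T$. With at most one, we find a symmetric NE in polynomial time, however large the rank. With two, finding any NE is PPAD-complete, even if all other eigenvalues are zero.
\end{abstract}

\section{Introduction}\label{sec.intro}

Finding a Nash equilibrium (NE) of a bimatrix game $(A,B)$ is PPAD-complete \cite{DGP,CDT}, and most questions about equilibria with prescribed properties are NP-complete \cite{GZ,CS}. Zero-sum games escape these results through linear programming. Kannan and Theobald \cite{KT} proposed to measure the distance from the zero-sum case by the {\em rank} of the game, defined as rank$(A+B)$. This paper determines where hardness begins, on this scale, for {\em symmetric} games, those with $B=A^T$. Such a game always has a symmetric NE, in which the two players use the same mixed strategy \cite{nash}. It may or may not have others.

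We begin with what is known. Answering a question of Papadimitriou \cite{agt}, Mehta, Vazirani and Yazdanbod \cite{MVY} proved that existence of a non-symmetric NE in a symmetric game is NP-complete, and that the counting problem is \#P-complete. Bil\`o and Mavronicolas \cite{BM} extended the hardness to games with payoffs in $\{0,1\}$, and Berthelsen and Hansen \cite{BH} proved $\exists\R$-completeness for three players. None of these results bounds the rank. Games of rank 1 can have exponentially many equilibria \cite{vS}, but we know of no hardness result for them.

For the search problem, Adsul et al.\ \cite{AGMS,AGMSS} gave a polynomial time algorithm for rank 1, and \cite{MVY} gave one that returns a symmetric NE of a symmetric rank-1 game. Mehta \cite{M} proved PPAD-hardness for rank 3. Symmetrization doubles the rank, so she obtained hardness of symmetric NE for rank 6. A claim of hardness for non-symmetric games of rank 2 is reported in \cite{AGMSS}, and such games are the starting point of a recent reduction in \cite{ADF}. We claim no priority for that case; after symmetrization it gives rank 4. Symmetric games of ranks 2 to 5 are listed as open in \cite{M,MVY}, and the latter paper expects them to be hard.

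We settle both problems for every rank. In fact we use a finer parameter. The {\em signature} of the game $(A,A^T)$ is the pair $(p,q)$, where $p$ and $q$ count the positive and the negative eigenvalues of $A+A^T$. Thus the rank is $p+q$. The following table holds for each fixed signature (Theorems \ref{thm.np}, \ref{thm.ppad} and \ref{thm.alg}).

\begin{center}
\begin{tabular}{l|c|c}
Signature & Is there a non-symmetric NE? & Find a symmetric NE\\ \hline
$p=q=0$ & in P & in P\\
$p\le 1$ and $p+q\ge 1$ & NP-complete & in P\\
$p\ge 2$ & NP-complete & PPAD-complete
\end{tabular}
\end{center}

Counting the non-symmetric NE is \#P-complete whenever $q\ge1$ (Theorem \ref{thm.count}). When $q=0$ their number is zero or infinite. In the last row of the table, it is just as hard to find an arbitrary NE. The algorithm for $p\le1$ is polynomial even when $q$ is unbounded, so it contains the rank-1 algorithm of \cite{MVY} as a special case. The case $p=0$ is the classical monotone one, which reduces to convex quadratic programming. The positive part of the spectrum has been used before, for approximate equilibria, by Tsaknakis and Spirakis \cite{TS}.

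\subsection{New techniques}\label{sec.tech}

Our reductions start from Mehta's observation \cite{M} that a piecewise-linear circuit can be evaluated by a linear program with rapidly growing weights. This part of the game is zero-sum and costs no rank. Rank is spent only on feeding outputs of the circuit back to its inputs. A feedback wire contributes $af^T+fa^T$ to the sum of the payoff matrices, for two independent vectors $a$ and $f$. This has one positive and one negative eigenvalue, and we have to get rid of one of them. We work with games whose strategy sets are boxes, and pass to ordinary games without changing the signature.
\medskip

\noindent{\bf First problem:}
To remove the positive eigenvalue, we complete $af^T+fa^T$ to a negative square. A pair of strategies runs two copies of the circuit, each made of the primal variables of one player and the dual variables of the other. The terms that complete the square make these copies inhibit each other: once one has a positive input, the other is switched off, and the first then runs undisturbed. Hence non-symmetric equilibria correspond to nonzero fixed points of a function of one variable, and these can encode satisfying assignments.
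\medskip

\noindent{\bf Second problem:}
To remove the negative eigenvalue, we complete $af^T+fa^T$ to a positive square. The added term changes the payoffs, so we cancel it, up to an exponentially small error, by a zero-sum gadget. Given a number $s$, the gadget uses $2r$ variables to produce the value at $s$ of a staircase with $2^r$ steps that approximates the identity. In effect, a negative eigenvalue can be simulated at no cost in rank. Two feedback wires are enough for PPAD-hardness \cite{M}, so we arrive at signature $(2,0)$.

The staircase is the derivative of the sawtooth approximation of $s^2/2$ due to Yarotsky \cite{Y}. Beach, Hildebrand and Huchette \cite{BHH} use that approximation in compact formulations of quadratic programs, and the idea of repeated folding goes back to Ben-Tal and Nemirovski \cite{BN}. The triangular matrix of the gadget is that of Murty \cite{Mu}. What is new here is the use of the gadget to delete eigenvalues.

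Our algorithm follows the binary search of \cite{AGMS,MVY}, with a concave quadratic program in place of their linear program.

\section{Preliminaries}\label{sec.prel}

All input numbers are rational and written in binary. We write $e_j$ for a unit vector, $\ones$ for the all-ones vector, $v^+$ for the coordinatewise positive part of $v$, and
\[ \tr{t}=\min\{1,\max\{0,t\}\}. \]
``The game $A$'' means the symmetric game $(A,A^T)$, and $X$ is its simplex of mixed strategies. A pair $(x,x')\in X\times X$ is a NE iff $x$ is supported on the largest coordinates of $Ax'$, and $x'$ on the largest coordinates of $Ax$. It is {\em symmetric} if $x=x'$. By Sylvester's law of inertia, $V^TAV$ has the same signature as $A$ whenever $V$ has full row rank.

A symmetric NE exists \cite{nash}, and finding one is in PPAD \cite{papa,agt}. Linear programs can be solved in polynomial time, and their optimal values have polynomial bit length \cite{Sch}. A concave quadratic function that is bounded above on a nonempty polyhedron can be maximized over it exactly in polynomial time \cite{KTK}.

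The NE with a given pair of supports form a convex set, described by linear equations and by weak and strict linear inequalities. One can therefore test by linear programming whether this set contains a non-symmetric NE, which puts the existence problem in NP. We consider the counting problem only for games with finitely many non-symmetric NE. In such a game, convexity shows that a pair of supports carries at most one of them. So their number is the number of pairs that pass the test, and this is a function in \#P.

The next lemma shows that hardness carries over to larger signatures.

\begin{lemma}\label{lem.pad}
One can add a strictly dominated strategy to a symmetric game so as to increase either $p$ or $q$ by one, leaving the other unchanged. The equilibria do not change.
\end{lemma}
\begin{proof}
Take $T=2+\max_{i,j}|A_{ij}|$ and $A'=\begin{bmatrix}A&T\ones\\-T\ones^T&\pm1\end{bmatrix}$. The last row is strictly smaller than every other row, and $A'+A'^T$ is block diagonal with blocks $A+A^T$ and $\pm2$.
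\end{proof}

\begin{lemma}\label{lem.psd}
If $q=0$ and $(x,x')$ is a NE of $A$, then so are $(x,x)$ and $(x',x')$. The number of non-symmetric NE is zero or infinite.
\end{lemma}
\begin{proof}
We have $(x-x')^TAx'\ge0$ and $(x'-x)^TAx\ge0$. The sum of the left-hand sides is $-(x-x')^TA(x-x')\le0$, so both vanish. Hence $x$ and $x'$ are both best responses to $x$, and both are best responses to $x'$. It follows that any two points on the segment between them form a NE.
\end{proof}

\section{Simulating a Circuit by a Symmetric Game}\label{sec.sim}

It is convenient to let the players choose points of a box rather than of a simplex.

\begin{definition}
A {\em box game} consists of a box $Z=\prod_{i=1}^N[0,\bar z_i]$ with $\bar z_i>0$, an $N\times N$ matrix $M$, and a vector $b\in\R^N$. A point $z\in Z$ is a {\em best response} to a vector $v$ if $z_i$ is at the lower end of its range whenever $v_i<0$, and at the upper end whenever $v_i>0$. We call $Mz+b$ the vector of {\em gains} against $z$. A pair $(z,z')$ is an {\em equilibrium} if each of its members is a best response to the gains against the other. The signature of the game is that of $M+M^T$.
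\end{definition}

A symmetric equilibrium $(z,z)$ exists: apply Brouwer's theorem to the map that sends $z$ to the projection of $z+Mz+b$ on $Z$. This remains true if some ranges are replaced by closed subintervals.

\begin{lemma}\label{lem.box}
From a box game one can compute in polynomial time a symmetric game $A$ of the same signature, for which there is an injective map $\xi:Z\to X$ with the following properties. The NE of $A$ are exactly the pairs $(\xi(z),\xi(z'))$ where $(z,z')$ is an equilibrium of the box game. For $1\le i\le N$, the probability $\xi(z)_i$ is a known positive multiple of $z_i$.
\end{lemma}
\begin{proof}
Replacing $(M,b)$ by $(DMD,Db)$, where $D={\rm diag}(\bar z)$, we may assume $Z=[0,1]^N$. Put
\[ H=1+\max_i|b_i|+2N\max_{i,j}|M_{ij}|,\qquad R=8NH. \]
The pure strategies are $0,1,\dots,2N$. Write a mixed strategy as $x=(x_0,\,z/(2N),\,v/R)$ with $z,v\in\R^N_{\ge0}$, and let $V$ be the matrix with $Vx=(z,v)$. Define
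\[
\hat M=\begin{bmatrix}M&-I\\ I&0\end{bmatrix},\qquad \hat b=\begin{bmatrix}b\\-\ones\end{bmatrix},\qquad
A=V^T\hat MV+V^T\hat b\,\ones^T-\ones\,\hat b^TV .
\]
Then $A+A^T=V^T(\hat M+\hat M^T)V$, so the signature is preserved.

Against $x'=(x'_0,z'/(2N),v'/R)$, strategy $i\in\{1,\dots,N\}$ earns $2N(Mz'+b-v')_i$ more than strategy $0$, and strategy $N+i$ earns $R(z'_i-1)$ more than strategy $0$. Let $\pi\ge0$ be the largest advantage of any pure strategy over strategy $0$. Then $x$ is a best response to $x'$ iff
\begin{itemize}
\item[(a)] $2N(Mz'+b-v')_i\le\pi$, with equality if $z_i>0$;
\item[(b)] $R(z'_i-1)\le\pi$, with equality if $v_i>0$;
\item[(c)] $\pi=0$ if $x_0>0$.
\end{itemize}
Let (a$'$), (b$'$), (c$'$) be the same conditions with primed and unprimed letters exchanged.

Consider a NE. Since $\sum_iz_i\le2N$, we have $\|Mz+b\|_\infty\le H$, and likewise for $z'$. If $v_i>0$, then $z'_i\ge1$ by (b), so (a$'$) is tight and $v_i\le H$. Thus the last $N$ strategies have total probability at most $1/8$ in $x$. Consequently $x_0>0$ or some $z_i>0$, and by (c) or (a) we get $\pi\le2NH$. In the same way $\pi'\le2NH$. Now (b$'$) gives $z_i\le5/4$ for all $i$, so $x_0\ge1-5/8-1/8>0$. Hence $\pi=0$, and likewise $\pi'=0$.

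For $\pi=\pi'=0$, conditions (a) and (b$'$) say that $v'\ge Mz'+b$ with equality wherever $z_i>0$, and that $z\le\ones$ with equality wherever $v'_i>0$. This holds iff $v'=(Mz'+b)^+$ and $z\in[0,1]^N$ is a best response to $Mz'+b$. Conditions (a$'$) and (b) are symmetric to these. So the lemma holds with $\xi(z)=(x_0,\,z/(2N),\,(Mz+b)^+/R)$, where $x_0\ge3/8$ is the remaining probability.
\end{proof}

Next we define the circuits to be simulated.

\begin{definition}
A {\em circuit} with $m$ gates, of which the first $k\ge1$ are {\em feedback gates}, is a list $\ell=(\ell_1,\dots,\ell_m)$ of affine functions of $g\in\R^m$ such that, for $j>k$, the function $\ell_j$ depends only on $g_1,\dots,g_{j-1}$. A point $g\in[0,1]^m$ is a {\em $\delta$-solution} if $g_j=\tr{\ell_j(g)}$ for $j>k$, and $g_j=\tr{\ell_j(g)+\varepsilon_j}$ with $|\varepsilon_j|\le\delta$ for $j\le k$. A {\em solution} is a $0$-solution. It is {\em regular} if $\ell_j(g)\notin\{0,1\}$ for all $j$.
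\end{definition}

Regularity will make the auxiliary variables unique. Ghosh, Goldberg and Hollender \cite{GGH} use the same condition for this purpose in their parsimonious reduction to bimatrix games.

Fix a circuit. For $j\le k$, let $f_j$ be the coefficient vector of $\ell_j$. Let $L$ be the strictly lower triangular matrix whose $j$th row is the coefficient vector of $\ell_j$ for $j>k$, and zero for $j\le k$. For $j=m,\dots,1$ put
\[ \omega_j=2+2\sum_{i>j}|L_{ij}|\,\omega_i . \]
These numbers have polynomial bit length. The {\em basic game} $(M_0,b_0)$ of the circuit has coordinates $g\in[0,1]^m$ and $y\in Y=\prod_j[0,2\omega_j]$. Its gains against $(g,y)$ are
\begin{equation}\label{eq.basic}
y-\omega-L^Ty\quad\mbox{for the coordinates $g$},\qquad\quad \ell(g)-g\quad\mbox{for the coordinates $y$}.
\end{equation}
Let $a_j\in\R^{2m}$ be the unit vector of the coordinate $y_j$. When we regard $f_j$ as a vector in $\R^{2m}$, it is zero on the coordinates $y$. The blocks $I-L^T$ and $L-I$ of $M_0$ cancel in $M_0+M_0^T$, so
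\begin{equation}\label{eq.sym}
M_0+M_0^T=\sum_{j\le k}\big(a_jf_j^T+f_ja_j^T\big).
\end{equation}

The pair $(g_j,y_j)$ is an arithmetic gadget in the style of \cite{DGP}, and the weights play the same role as in \cite{M}. We need to analyze it under perturbations of the gains. Let $g\in[0,1]^m$ and $u,\eta\in\R^m$, with $\|\eta\|_\infty\le1$. For $y\in Y$ put $\theta_j=\omega_j+\sum_{i>j}L_{ij}y_i-\eta_j$, and consider the condition
\[
(C_j)\qquad y_j\mbox{ is a best response to }u_j-g_j,\mbox{ and }g_j\mbox{ is a best response to }y_j-\theta_j .
\]
Call $y$ a {\em certificate} for $(g,u,\eta)$ if $(C_j)$ holds for all $j$. By the choice of $\omega$, we always have
\begin{equation}\label{eq.theta}
1\le\theta_j\le2\omega_j-1 .
\end{equation}

\begin{lemma}\label{lem.gate}
\begin{itemize}
\item[(i)] $(C_j)$ implies $g_j=\tr{u_j}$. It also implies $y_j\ge1$ if $g_j>0$, and $y_j=0$ if $u_j<0$.
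\item[(ii)] If $g_j=\tr{u_j}$ and $u_j\notin\{0,1\}$ for all $j$, then there is exactly one certificate. It does not change when a negative $u_j$ is replaced by another negative number.
\end{itemize}
\end{lemma}
\begin{proof}
(i) If $g_j<\tr{u_j}$, then $g_j<u_j$, so $y_j=2\omega_j>\theta_j$ and $g_j=1$, a contradiction. If $g_j>\tr{u_j}$, then $g_j>u_j$, so $y_j=0<\theta_j$ and $g_j=0$, again a contradiction. If $g_j>0$, then $y_j\ge\theta_j\ge1$. If $u_j<0$, then $u_j-g_j<0$ and $y_j=0$.

(ii) By (\ref{eq.theta}), condition $(C_j)$ is equivalent to $y_j=0$ if $u_j<0$, to $y_j=2\omega_j$ if $u_j>1$, and to $y_j=\theta_j$ if $0<u_j<1$. As $\theta_j$ depends only on $y_{j+1},\dots,y_m$, this determines $y_m,\dots,y_1$ in turn.
\end{proof}

We now turn to the staircase. For $r\ge1$, $s\in[0,1]$ and $t,w\in[0,1]^r$, define
\begin{equation}\label{eq.stair}
\begin{gathered}
P_i=w_i+2\sum_{j>i}w_j+2^{-r}-2^{1-i},\qquad Q_i=s-2^{-i}-t_i-2\sum_{j<i}t_j\qquad(1\le i\le r),\\
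h=2^{-r-1}+\sum_iw_i .
\end{gathered}
\end{equation}
The coefficient of $w_j$ in $P_i$ is the negative of the coefficient of $t_i$ in $Q_j$.

\begin{lemma}\label{lem.stair}
If $t$ is a best response to $P$ and $w$ is a best response to $Q$, then $|h-s|\le2^{-r-1}$. For $s=1/3$ there is at most one such pair $(t,w)$.
\end{lemma}
\begin{proof}
If $Q_i>0$, then $w_i=1$, so $P_i>0$ and $t_i=1$; but this gives $Q_i<0$. If $P_i>0$, then $t_i=1$, so $Q_j<0$ and $w_j=0$ for all $j\ge i$; but this gives $P_i<0$. Hence $P_i\le0$ and $Q_i\le0$, and therefore $t_iP_i=w_iQ_i=0$.

For $0\le i\le r$ put $s_i=s-2\sum_{j\le i}t_j$ and $h_i=2^{-r-1}+\sum_{j>i}w_j$. Then
\[ P_i=h_{i-1}+h_i-2^{1-i},\qquad 2Q_i=s_{i-1}+s_i-2^{1-i},\qquad Q_i=s_{i-1}-2^{-i}-t_i . \]
We have $h_i<2^{-i}$. This is clear for $i=r$, and for $i<r$ it follows from $P_{i+1}\le0$ and $h_{i+1}>0$. So if $t_i>0$, the equation $P_i=0$ gives $w_i=2^{1-i}-2h_i>0$, and then $Q_i=0$. Together with $Q_i\le0$, this shows
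\[ t_i=\max\{0,\,s_{i-1}-2^{-i}\},\qquad s_i=\min\{s_{i-1},\,2^{1-i}-s_{i-1}\}. \]
By induction $0\le s_i\le2^{-i}$, and so $|h_r-s_r|\le2^{-r-1}$. Finally,
\[ (h_{i-1}-s_{i-1})^2-(h_i-s_i)^2=(w_i-2t_i)(P_i-2Q_i)=w_iP_i+4t_iQ_i\le0 . \]
Thus $|h-s|=|h_0-s_0|\le|h_r-s_r|\le2^{-r-1}$.

The recursion above determines $t$. If $s=1/3$, no $s_i$ is a dyadic rational, so $s_{i-1}\ne2^{-i}$. If $s_{i-1}<2^{-i}$, then $Q_i<0$ and $w_i=0$. Otherwise $t_i>0$ and $w_i=2^{1-i}-2h_i$. This determines $w_r,\dots,w_1$ in turn.
\end{proof}

Given a circuit and a rational $\delta\in(0,1]$, we attach one staircase to each feedback gate. Write $z=(g,y)$. For $j\le k$ put
\[ d_j=a_j-f_j,\qquad W=3\sum_{i\le k}\big(2\omega_i+\|f_i\|_1\big),\qquad s^j=\frac13+\frac{d_j^Tz}{W}. \]
Then $s^j\in[0,2/3]$ throughout the box. Let $r$ be the least integer with $2^r\ge W^2/\delta$. Introduce coordinates $t^j,w^j\in[0,1]^r$, and let $P^j,Q^j,h^j$ be given by (\ref{eq.stair}) with $s=s^j$. The box game $\Gamma_\delta$ has the gains
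\[
M_0z+b_0+\sum_{j\le k}\varepsilon_jd_j\ \mbox{ for } z,\qquad \frac{W^2}4P^j\ \mbox{ for } t^j,\qquad \frac{W^2}4Q^j\ \mbox{ for } w^j,
\]
where $\varepsilon_j=\frac W4(s^j-h^j)$. All of these are affine in the coordinates. The size of $\Gamma_\delta$ is polynomial in the sizes of the circuit and of $\delta$. By (\ref{eq.basic}), the gains for $y$ and $g$ are $u-g$ and $y-\omega-L^Ty+\eta$ respectively, where
\begin{equation}\label{eq.ueta}
u=\ell(g)+\sum_{j\le k}\varepsilon_je_j,\qquad\eta=-\sum_{j\le k}\varepsilon_jf_j .
\end{equation}

\begin{lemma}\label{lem.gamma}
The game $\Gamma_\delta$ has signature $(k,0)$. At any point of the box where all $t^j$ and $w^j$ are best responses to their gains, we have $|\varepsilon_j|\le\delta$ and $\|\eta\|_\infty\le1$. At a symmetric equilibrium, $y$ is a certificate for $(g,u,\eta)$, and $g$ is a $\delta$-solution.
\end{lemma}
\begin{proof}
The entries of the matrix between $t^j$ and $w^j$ are skew-symmetric. The coefficient of $w^j_i$ in the gains for $z$ is $-\frac W4d_j$, and the coefficient of $z$ in the gain for $w_i^j$ is $\frac W4d_j^T$, so these entries are skew-symmetric too. The only other nonzero block is $M_0+\frac14\sum_jd_jd_j^T$. By (\ref{eq.sym}), its sum with its transpose is
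\[ \sum_{j\le k}\Big(a_jf_j^T+f_ja_j^T+\tfrac12(a_j-f_j)(a_j-f_j)^T\Big)=\tfrac12\sum_{j\le k}(a_j+f_j)(a_j+f_j)^T . \]
The vectors $a_j+f_j$ are linearly independent, so the signature is $(k,0)$.

Lemma \ref{lem.stair} gives $|\varepsilon_j|\le W2^{-r-3}\le\delta/W\le\delta$. Hence $\|\eta\|_\infty\le\frac\delta W\sum_j\|f_j\|_1\le1$. The last claim follows from (\ref{eq.ueta}) and Lemma \ref{lem.gate}(i).
\end{proof}

\section{NP-hardness of Non-Symmetric NE in a Rank-1 Game}\label{sec.np}

A game of rank 1 has signature $(0,1)$ or $(1,0)$, and we prove hardness for both. The reductions are from 3SAT, whose counting version is \#P-complete \cite{V}. Let $\varphi$ be a 3CNF formula in $n\ge1$ variables, with $\#\varphi$ satisfying assignments.

In a circuit with one feedback gate, the value $\lambda=g_1$ determines all other gates through $g_j=\tr{\ell_j(g)}$. Let $F(\lambda)$ be the resulting value of $g_m$.

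\begin{lemma}\label{lem.sat}
From $\varphi$ one can compute in polynomial time a circuit with one feedback gate, and with $\ell_1(g)=3g_m-1$, such that the following hold.
\begin{itemize}
\item[(i)] $F(0)=0$, so there is a solution with $g_1=0$, called {\em trivial}. There are exactly $2\#\varphi$ other solutions. All solutions are regular.
\item[(ii)] If $\varphi$ is unsatisfiable, $F$ is identically zero. Otherwise there are $0<\lambda^-<\lambda^+<1$ with $F(\lambda^-)=1$ and $F(\lambda^+)=0$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $\lambda_0=g_1$. The remaining gates are, in this order,
\[
\begin{array}{ll}
\rho_i=\tr{2\lambda_{i-1}-1}&(1\le i\le n+1),\ \mbox{ where $\lambda_i$ abbreviates } 2\lambda_{i-1}-2\rho_i,\\[3pt]
\beta_i=\tr{\frac12+2^{n+2}(\lambda_{i-1}-\frac12)}&(1\le i\le n),\\[3pt]
\kappa_C=\tr{2-3\sigma_C}&\mbox{(for each clause $C$)},\\[3pt]
g_m=\tr{4\lambda_{n+1}-2-2\sum_C\kappa_C}.
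\end{array}
\]
Here $\sigma_C$ is the sum of the literals of $C$, with the $i$th variable read as $\beta_i$ and its negation as $1-\beta_i$. Note that $\lambda_i=T(\lambda_{i-1})$ for the tent map $T(t)=2\min\{t,1-t\}$.

Divide $[0,1]$ into $2^n$ equal cells. On each cell, $\lambda_{n+1}$ rises linearly from $0$ to $1$ at the midpoint and falls back to $0$. Call the closed middle half of a cell its {\em core}. Outside the cores $\lambda_{n+1}<1/2$, and so $F=0$.

On a core, $\lambda_n\in[1/4,3/4]$. The map $T$ is 2-Lipschitz and sends $\{0,\frac12,1\}$ into $\{0,1\}$. Hence each of $\lambda_0,\dots,\lambda_{n-1}$ is at distance at least $2^{-n-2}$ from $\{0,\frac12,1\}$. The argument of $\beta_i$ is thus at least $3/2$ if $\lambda_{i-1}>1/2$, and at most $-1/2$ otherwise. So $\beta$ is a constant Boolean vector on each core. Since $T$ maps each half of $[0,1]$ bijectively onto $[0,1]$, every Boolean vector occurs on exactly one core.

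The argument of $\kappa_C$ is $2$ if $\beta$ violates $C$, and at most $-1$ otherwise. Therefore $F=0$ on the core of a falsifying assignment. On the core of a satisfying assignment, $F=\tr{4\lambda_{n+1}-2}$. This function rises linearly from $0$ to $1$, stays at $1$, and falls linearly to $0$. Taking the midpoint and the right end of such a core proves (ii).

Solutions correspond to the roots of $\lambda=\tr{3F(\lambda)-1}$. As $F(0)=F(1)=0$, the point $0$ is a root and $1$ is not. A root in $(0,1)$ is a zero of $3F(\lambda)-1-\lambda$, so it lies in a satisfying core. There this function is negative at the two ends, positive where $F=1$, and affine on the two remaining pieces. Hence it has exactly two zeros in each satisfying core.

At such a zero, $\ell_1=\lambda\in(0,1)$ and $\ell_m=F(\lambda)\in(\frac13,\frac23)$. The latter gives $\lambda_{n+1}\in(\frac12,\frac34)$, so $\lambda_n\notin\{\frac12,1\}$. With the bounds above, no gate has argument $0$ or $1$. At the trivial solution all $\lambda_i$ vanish. The argument of a clause gate is then $2$ or at most $-1$, and all other arguments are negative.
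\end{proof}

We first treat signature $(0,1)$. Take the basic game of this circuit, with $a=a_1$ and $f=f_1=3e_m$, and replace $M_0$ by
\[ M=M_0-3aa^T-\tfrac1{12}ff^T . \]
By (\ref{eq.sym}), $M+M^T=-\frac16(6a-f)(6a-f)^T$, which has signature $(0,1)$.

\begin{lemma}\label{lem.neg}
The map $\big((g,y),(g',y')\big)\mapsto(g,g')$ is a bijection from the equilibria of $(M,b_0)$ to the ordered pairs of solutions in which at least one member is trivial.
\end{lemma}
\begin{proof}
Put
\[
u=\ell(g)-3y_1e_1,\quad\eta=-\tfrac34g'_me_m,\qquad\quad u'=\ell(g')-3y'_1e_1,\quad\eta'=-\tfrac34g_me_m .
\]
By (\ref{eq.basic}), the pair is an equilibrium iff $y'$ is a certificate for $(g,u,\eta)$ and $y$ is a certificate for $(g',u',\eta')$.

Consider an equilibrium. By Lemma \ref{lem.gate}(i), all gates of $g$ and $g'$ other than the first are evaluated correctly. If $g_1=g'_1=0$, both are trivial. Otherwise assume, by symmetry, that $g_1>0$. Then $y'_1\ge1$, so $u'_1\le2-3<0$. Hence $g'_1=0$ and $y_1=0$. Thus $g'$ is trivial, and $u=\ell(g)$, so $g$ is a solution.

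Conversely, fix a pair of solutions in which, say, $g'$ is trivial. This fixes $\eta$, $\eta'$, and $u'_j$ for $j>1$. Whatever $y'$ is, $u'_1=-1-3y_1'$ is negative. By regularity and Lemma \ref{lem.gate}, there is exactly one certificate $y$ for $(g',u',\eta')$; it does not depend on $y'$, and $y_1=0$. Then $u=\ell(g)$, and there is exactly one certificate $y'$ for $(g,u,\eta)$.
\end{proof}

The equilibrium in which both $g$ and $g'$ are trivial is unique, so it is unchanged when the players are exchanged; that is, it is symmetric. All other equilibria have $g\ne g'$. Lemmas \ref{lem.box} and \ref{lem.sat} now give the following.

\begin{corollary}\label{cor.neg}
From $\varphi$ one can compute in polynomial time a symmetric game of signature $(0,1)$ with exactly one symmetric NE and exactly $4\#\varphi$ non-symmetric NE. In particular, deciding whether a rank-1 bimatrix game has a unique NE is coNP-hard.
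\end{corollary}

For signature $(1,0)$ we use the game $\Gamma_{1/2}$ of the same circuit.

\begin{lemma}\label{lem.pos}
If $\varphi$ is unsatisfiable, then $\Gamma_{1/2}$ has exactly one symmetric equilibrium, and it has $g_1=0$. If $\varphi$ is satisfiable, then $\Gamma_{1/2}$ has a symmetric equilibrium with $g_1>0$.
\end{lemma}
\begin{proof}
Suppose $\varphi$ is unsatisfiable, and consider a symmetric equilibrium. By Lemma \ref{lem.gamma}, $g_m=F(g_1)=0$ and $u_1=-1+\varepsilon_1<0$. So $g$ is trivial and $y_1=0$. It follows that $d_1^Tz=y_1-3g_m=0$ and $s^1=1/3$. Lemma \ref{lem.stair} now determines $t^1$ and $w^1$, hence $\varepsilon_1$, hence $u$ and $\eta$. Finally, Lemma \ref{lem.gate}(ii) determines $y$.

Suppose $\varphi$ is satisfiable. Restrict the range of $g_1$ to $[\lambda^-,\lambda^+]$, and take a symmetric equilibrium of the restricted game. All other coordinates are best responses in the original sense. So $|\varepsilon_1|\le1/2$ and $\|\eta\|_\infty\le1$ by Lemma \ref{lem.gamma}, and $(C_j)$ holds for all $j>1$. Hence $g_m=F(g_1)$.

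If $g_1=\lambda^-$, then $u_1=2+\varepsilon_1>g_1$, so $y_1=2\omega_1$. By (\ref{eq.theta}) the gain for $g_1$ is positive, which forces $g_1=\lambda^+$, a contradiction. If $g_1=\lambda^+$, then $u_1=-1+\varepsilon_1<g_1$, so $y_1=0$. The gain for $g_1$ is then negative, which forces $g_1=\lambda^-$, again a contradiction. So $g_1$ lies strictly between the two ends, and its gain is zero. The point is therefore a symmetric equilibrium of the unrestricted game.
\end{proof}

\begin{theorem}\label{thm.np}
For every fixed signature other than $(0,0)$, and in particular for rank 1, it is NP-complete to decide whether a symmetric game has a non-symmetric NE. For rank 0 the problem is in P.
\end{theorem}
\begin{proof}
Membership in NP was shown in Section \ref{sec.prel}. By Lemma \ref{lem.pad}, it suffices to prove hardness for $(0,1)$ and $(1,0)$. The first case is Corollary \ref{cor.neg}.

For the second, let $A$ be obtained from $\Gamma_{1/2}$ by Lemma \ref{lem.box}. Add a duplicate of the pure strategy that corresponds to $g_1$. The new game is $A'=E^TAE$, where $E$ is the matrix that adds up the probabilities of the two copies. It has signature $(1,0)$, and $(x,x')$ is a NE of $A'$ iff $(Ex,Ex')$ is a NE of $A$.

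If $\varphi$ is unsatisfiable, Lemmas \ref{lem.pos} and \ref{lem.psd} show that $A$ has only one NE. It is symmetric and does not use the duplicated strategy, so $A'$ has only one NE, which is symmetric. If $\varphi$ is satisfiable, some symmetric NE of $A$ uses that strategy. Letting the two players use different copies gives a non-symmetric NE of $A'$.

A symmetric game of rank 0 is zero-sum with value $0$. Its set of NE is $X^*\times X^*$, where $X^*=\{x\in X: Ax\le0\}$. We can test whether $X^*$ is a single point by maximizing and minimizing each coordinate over it.
\end{proof}

Combining Corollary \ref{cor.neg} with Lemma \ref{lem.pad} and the membership argument of Section \ref{sec.prel}, we get the counting result.

\begin{theorem}\label{thm.count}
For every fixed signature with $q\ge1$, and in particular for rank 1, it is \#P-complete to count the non-symmetric NE of a symmetric game that has finitely many.
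\end{theorem}

\section{PPAD-hardness of Symmetric Rank-2 Games}\label{sec.ppad}

We reduce from the problem 2D-Linear-FIXP. Its input is a function $\Phi:[0,1]^2\to[0,1]^2$, given by a straight-line program that uses rational constants, addition, maximum, and multiplication by rational constants. The task is to find an exact fixed point of $\Phi$. Mehta \cite{M} proved that this problem is PPAD-hard.

\begin{lemma}\label{lem.fixp}
From $\Phi$ one can compute in polynomial time a circuit with two feedback gates such that, in every solution, $(g_1,g_2)$ is a fixed point of $\Phi$.
\end{lemma}
\begin{proof}
Let $g_1,g_2$ stand for the two inputs. Each step of the program multiplies the largest absolute value so far by at most $2$ or by one of the constants. So we can compute an integer $U$ of polynomial length that exceeds twice the absolute value of every intermediate result, for all inputs in $[0,1]^2$. Replace each maximum by
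\[ \max\{\alpha,\alpha'\}=\alpha'+U\,\tr{(\alpha-\alpha')/U}, \]
using one new gate. Every intermediate result is now an affine function of $g_1$, $g_2$ and the gates created before it, with coefficients of polynomial length. Let $\ell_1$ and $\ell_2$ be the functions that represent the two outputs. In a solution, $(\ell_1(g),\ell_2(g))=\Phi(g_1,g_2)\in[0,1]^2$, and so this point equals $(g_1,g_2)$.
\end{proof}

The game $\Gamma_\delta$ gives only approximate solutions. A standard rounding argument makes them exact.

\begin{lemma}\label{lem.round}
For every circuit one can compute in polynomial time a rational $\delta\in(0,1]$ such that any rational $\delta$-solution can be turned into a solution in polynomial time.
\end{lemma}
\begin{proof}
For each $j$, choose one of the intervals $(-\infty,0]$, $[0,1]$, $[1,\infty)$. On the polytope of all $g\in[0,1]^m$ for which every $\ell_j(g)$ lies in its chosen interval, the functions $\tr{\ell_j(g)}$ are affine. So minimizing $\max_j|g_j-\tr{\ell_j(g)}|$ over this polytope is a linear program. Its size is bounded by a fixed polynomial in the size of the circuit, whatever the choices. Hence we can compute a $\delta\in(0,1]$ that is smaller than every positive optimal value of such a program.

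Given a $\delta$-solution $\hat g$, choose intervals that contain the numbers $\ell_j(\hat g)$. Then $\hat g$ is feasible with value at most $\delta$. The optimum is therefore $0$, and an optimal point is a solution.
\end{proof}

\begin{theorem}\label{thm.ppad}
For every fixed signature with $p\ge2$, and in particular for rank 2, finding a symmetric NE of a symmetric game is PPAD-complete. So is finding an arbitrary NE.
\end{theorem}
\begin{proof}
Only hardness needs proof, and by Lemma \ref{lem.pad} it suffices to treat signature $(2,0)$. Given $\Phi$, take the circuit of Lemma \ref{lem.fixp} and the number $\delta$ of Lemma \ref{lem.round}. Let $A$ be obtained from $\Gamma_\delta$ by Lemma \ref{lem.box}. By Lemma \ref{lem.gamma}, it has signature $(2,0)$.

Let $(x,x')$ be any NE of $A$. By Lemma \ref{lem.psd}, $(x,x)$ is a NE as well. From $x$ we read off a symmetric equilibrium of $\Gamma_\delta$, and with it a $\delta$-solution of the circuit. Lemmas \ref{lem.round} and \ref{lem.fixp} then yield a fixed point of $\Phi$.
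\end{proof}

\section{Efficient Algorithm for Games with One Positive Eigenvalue}\label{sec.alg}

Let $A$ be a game with $p\le1$. Symmetric Gaussian elimination writes $\frac12(A+A^T)=\sum_i\gamma_ic_ic_i^T$ in polynomial time, with rational numbers $\gamma_i$ and linearly independent rational vectors $c_i$. At most one $\gamma_i$ is positive. If there is one, put $c=\gamma_ic_i$ and $d=c_i$; otherwise put $c=d=0$. Then
\[ A=B+cd^T,\qquad\mbox{where }\ v^TBv\le0\ \mbox{ for all real vectors } v . \]
As in \cite{AGMS,MVY}, we replace the linear form $d^Tx$ by a parameter $\lambda$. This gives the program
\[
QP(\lambda):\qquad\max\ \ x^TBx+\lambda\,c^Tx-\pi\qquad\mbox{s.t.}\qquad Bx+\lambda c\le\pi\ones,\quad x\in X,\quad \pi\in\R .
\]

\begin{lemma}\label{lem.qp}
For every rational $\lambda$, the optimal value of $QP(\lambda)$ is $0$, and an optimal point can be found in polynomial time.
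\end{lemma}
\begin{proof}
The objective equals $x^T(Bx+\lambda c-\pi\ones)$, which is at most $0$ at feasible points. A symmetric NE of the game $B+\lambda c\ones^T$, together with its payoff, attains $0$. The objective is concave, so \cite{KTK} applies.
\end{proof}

\begin{lemma}\label{lem.search}
Given a rational $\varepsilon>0$, one can find in polynomial time $x\in X$ and $\pi$ with $Ax\le\pi\ones$ and $\pi-x^TAx\le\varepsilon$.
\end{lemma}
\begin{proof}
We maintain numbers $\lambda_0\le\lambda_1$ and optimal points $(x^i,\pi_i)$ of $QP(\lambda_i)$ such that
\[ d^Tx^0\ge\lambda_0,\qquad d^Tx^1\le\lambda_1 . \]
Initially $\lambda_0=\min_id_i$ and $\lambda_1=\max_id_i$, for which any optimal points will do. In each step we solve the program at the midpoint. The result satisfies at least one of the two inequalities, and it replaces the corresponding end. After polynomially many steps, $(\lambda_1-\lambda_0)\|c\|_\infty\le2\varepsilon$.

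By the invariant, there is a $\theta\in[0,1]$ for which
\[ (x,\pi,\lambda)=\theta\,(x^0,\pi_0,\lambda_0)+(1-\theta)(x^1,\pi_1,\lambda_1) \]
satisfies $d^Tx=\lambda$. The constraints are linear in $(x,\pi,\lambda)$, so $Ax=Bx+\lambda c\le\pi\ones$. Further,
\[ \lambda\,c^Tx=\theta\lambda_0c^Tx^0+(1-\theta)\lambda_1c^Tx^1-\theta(1-\theta)(\lambda_1-\lambda_0)\,c^T(x^1-x^0). \]
Since $x^TBx-\pi$ is concave and both optimal values are $0$, we get
\[ x^TAx-\pi=x^TBx+\lambda\,c^Tx-\pi\ \ge\ -\tfrac14(\lambda_1-\lambda_0)\cdot2\|c\|_\infty\ \ge\ -\varepsilon . \]
\end{proof}

\begin{theorem}\label{thm.alg}
A symmetric NE of a symmetric game $(A,A^T)$ can be computed in polynomial time if $A+A^T$ has at most one positive eigenvalue.
\end{theorem}
\begin{proof}
For a set $S$ of pure strategies, consider the linear program that minimizes $\tau\ge0$ subject to
\[ x\in X,\qquad Ax\le\pi\ones,\qquad x_i\le\tau\ \ (i\notin S),\qquad\pi-(Ax)_i\le\tau\ \ (i\in S). \]
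Its size is polynomial in that of $A$, uniformly in $S$. So we can compute a $\delta>0$ of polynomial length that is smaller than every positive optimal value of such a program.

Apply Lemma \ref{lem.search} with $\varepsilon=\delta^2$, and let $S=\{i:x_i>\delta\}$. The nonnegative numbers $x_i(\pi-(Ax)_i)$ add up to at most $\delta^2$, so $\pi-(Ax)_i\le\delta$ for $i\in S$. The program for $S$ thus has optimal value at most $\delta$, hence $0$. An optimal point is supported on best responses to itself, and so it is a symmetric NE.
\end{proof}

\section{Discussion}\label{sec.discussion}

Our reductions use payoffs of exponentially different magnitudes, and they concern exact equilibria. They are therefore consistent with the approximation scheme for games of fixed rank \cite{KT}. The results of \cite{BM} restrict the payoffs and not the rank. We do not know whether the two restrictions can be imposed together. In particular, is the existence of a non-symmetric NE still NP-complete for rank-1 games whose payoffs are polynomially bounded integers?

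The duplicated strategy in the proof of Theorem \ref{thm.np} makes the games of signature $(1,0)$ degenerate. This cannot be avoided, since by Lemma \ref{lem.psd} such a game has a continuum of equilibria as soon as it has a non-symmetric one. For signature $(0,1)$, by contrast, the hard instances have finitely many equilibria.

\end{document}
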